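\documentclass[12pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\hf{\hat f}
\def\bg{\boldsymbol{\gamma}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}

\title{On the L\'evy area of space-filling SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a canonical rough path over the SLE trace for every $\kappa\ge 8$. Piecewise linear approximations along arbitrary deterministic partitions of capacity time converge to it in $p$-variation, for any $p>2$. Its L\'evy area is the mean of the areas enclosed by the left and right boundaries. Consequences include a Wong--Zakai theorem and a Green formula. For $\kappa>8$, Besov estimates also give finite moments and the optimal H\"older exponent.
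\end{abstract}

\section{Introduction}

Chordal SLE$_\kappa$ is generated by a continuous curve $\gamma$ \cite{RS05,LSW04} which is far from rectifiable, so that integrals along $\gamma$, and differential equations driven by $\gamma$, need a definition. Werness \cite{Wer12} gave one for $\kappa\le4$, by proving that $\gamma$ has finite $p$-variation for $p>1+\kappa/8$ and appealing to Young's theory. Friz and Tran \cite{FT17} obtained finite $p$-variation for
\[
p>\min(1+\kappa/8,\,2),\qquad \kappa\neq8,
\]
which settles the matter for all $\kappa<8$. Holden and Yuan \cite{HY22} later found the sharp variation gauge; for the chordal curve their result covers every $\kappa$, on compact time intervals in $(0,\infty)$.

For $\kappa\ge8$ the trace fills the half-plane, and Young's theory cannot apply. According to Lyons \cite{Lyo98}, the missing datum is a L\'evy area. Some area always exists over a path of finite $p$-variation \cite{LV07}, but it is not unique and need not be related to any natural approximation. To our knowledge it has remained open whether the areas of polygons inscribed in $\gamma$ converge at all. (Works such as \cite{BLM21} apply rough paths to the driving function, which is a different question.) We answer this for all $\kappa\ge8$.

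Throughout, $\gamma$ is parametrized by half-plane capacity and $\gamma_{s,t}=\gamma_t-\gamma_s$. For a partition $\cP$ of $[0,T]$, with mesh $|\cP|$, let $\gamma^\cP$ be the piecewise linear interpolation of $\gamma$, and let
\[
A^\cP_{s,t}=\frac12\Imag\int_s^t\overline{\gamma^\cP_{s,u}}\,d\gamma^\cP_u .
\]
For a function of two times we write $\|X\|_{p\text{-var}}=\sup(\sum_j|X_{t_j,t_{j+1}}|^p)^{1/p}$, the supremum being over partitions of $[0,T]$.

The set $\gamma[s,t]$ has a left and a right boundary, both running from $\gamma_s$ to $\gamma_t$. Close each of them with the chord, and let $N^L_{s,t}(w)$, $N^R_{s,t}(w)$ be the winding numbers of the two loops around $w$. Precise definitions are in Section~\ref{sec:wind}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\kappa\ge8$ and $T>0$. For fixed $s<t$, the function $N_{s,t}=\frac12(N^L_{s,t}+N^R_{s,t})$ is a.s.\ integrable, and
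\[
A_{s,t}=\int_\C N_{s,t}(w)\,dw
\]
has a continuous modification. For every $p\in(2,3)$, and deterministic partitions with $|\cP|\to0$,
\[
\|\gamma^\cP-\gamma\|_{p\text{-var}}+\|A^\cP-A\|_{p/2\text{-var}}\longrightarrow0\quad\text{in probability.}
\]
In particular $\bg=(\gamma,A)$ is a.s.\ a geometric $p$-rough path.
\end{thm}

Differential equations driven by SLE can therefore be solved for every value of $\kappa$.

\begin{corollary}[Wong--Zakai]\label{cor:wz}
Let $\kappa\ge8$ and let $F_1,F_2$ be $C^3_b$ vector fields on $\R^n$. As $|\cP|\to0$, the solutions of
\[
dy=F_1(y)\,d\Real\gamma^\cP+F_2(y)\,d\Imag\gamma^\cP
\]
with a given initial value converge uniformly on $[0,T]$, in probability, to the solution of the rough differential equation driven by $\bg$.
\end{corollary}

Line integrals have an explicit form.

\begin{corollary}[Green formula]\label{cor:green}
Let $\kappa\ge8$, $s<t$, and let $\omega$ be a smooth one-form on $\C$. Then a.s.
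\[
\int_s^t\omega(d\bg)=\int_{[\gamma_s,\gamma_t]}\omega+\int_\C N_{s,t}\,d\omega .
\]
\end{corollary}

For $\kappa>8$ we show in Theorem~\ref{thm:besov} that $\bg$ has the same Besov and H\"older regularity that \cite{FT17} established for $\gamma$, with finite moments. For $\kappa=8$ our variation bound includes the initial time.

Let us describe the method. The idea of \cite{FT17} is to bound the moments of a single increment, using the derivative of the inverse Loewner flow, and to leave the rest to the following embedding. For a path in a metric space, put
\[
\|x\|^q_{W^{\delta,q}}=\int_0^T\!\!\int_0^T\frac{d(x_s,x_t)^q}{|t-s|^{1+\delta q}}\,ds\,dt .
\]

\begin{thm}[Friz--Victoir \cite{FV06}]\label{thm:embed}
Let $q>1$ and $1/q<\delta<1$. There is $C=C(\delta,q,T)$ such that every continuous path $x$ on $[0,T]$, with values in a metric space, satisfies
\[
\|x\|_{1/\delta\text{-var}}+\|x\|_{(\delta-1/q)\text{-H\"ol}}\le C\|x\|_{W^{\delta,q}} .
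\]
\end{thm}

We carry out this program in the Heisenberg group. Winding numbers are conformally invariant, so $A_{s,t}$ is controlled by integrals of $|\hf_s'|$ and $|\hf_t'|$ over explicit sets. This gives the regularity of $\bg$ for $\kappa>8$. For $\kappa=8$, where the capacity parametrization is too irregular for the embedding, we count crossings in the manner of Aizenman and Burchard \cite{AB99}.

Regularity does not imply convergence. The error made by the polygon is $\sum_{I\in\cP}A_I$, and the mean of $|A_I|$ is only bounded by a multiple of $|I|$, so cancellation is needed. The moment estimate at the endpoint $q=2$, which remains valid at $\kappa=8$, lets us spread $A_I$ over the set $\gamma(I)$ with a uniformly integrable density. At a given point $w$, we then reflect the driving function at a time when $w$ lies on the geodesic from the tip to infinity. This preserves the law and the time at which $w$ is visited, and in the limit it changes the sign of the density at $w$. No estimate on the correlation of two increments is required.

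Relating area to winding numbers is an old idea. See \cite{Wer95,Sau22} for Brownian motion, whose winding number is not integrable, and \cite{BNQ14} for curves in the Young regime.

\section{Estimates for the Loewner flow}\label{sec:flow}

From now on $\kappa\ge8$. Let $U=\sqrt\kappa B$, with filtration $(\cF_t)$, and let $g_t:H_t\to\H$ solve $\partial_tg_t=2/(g_t-U_t)$, $g_0(z)=z$. Set $\hf_t=g_t^{-1}(\cdot+U_t)$ and let $T_w$ be the swallowing time of $w$. We write $z=x+iy$, and $dz$, $dw$ for Lebesgue measure.

We use the following standard facts \cite{RS05,LSW04}, \cite[Chapters 4, 6 and 7]{Law05}. Almost surely, $\gamma$ is transient, $H_t=\H\setminus\gamma[0,t]$, and every $w\in\overline\H$ satisfies $T_w<\infty$ and $\gamma(T_w)=w$. The function $x\mapsto T_x$ is increasing on $[0,\infty)$. The map $\hf_t$ extends continuously to $\overline\H$, with $\hf_t(0)=\gamma_t$ and $\hf_t(z)=z+O(1)$. For fixed $t$, the boundary $\partial H_t$ has zero area a.s.

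For a finite stopping time $u$, the \emph{chain shifted by $u$} is the one driven by $U_{u+\cdot}-U_u$. It is an SLE independent of $\cF_u$. We mark its objects with a tilde and write $\tilde f_h$ for its centered inverse maps, so that $\hf_{u+h}=\hf_u\circ\tilde f_h$.

If $\Delta$ is the oscillation of $U$ on $[0,1]$, the forward and reverse Loewner equations give $\gamma[0,1]\subset\{|x|\le\Delta,\ y\le2\}$ and
\begin{equation}\label{eq:det}
|\Real\hf_1(iy)|\le\Delta,\qquad y\le\Imag\hf_1(iy)\le\sqrt{y^2+4},\qquad|\log\hf_1'(iy)|\le2/y^2 .
\end{equation}
By Koebe's theorem there are universal $C,l$ such that every conformal map $f$ on $\H$ satisfies
\begin{equation}\label{eq:koebe}
k(z)^{-1}\le|f'(z)/f'(i)|\le k(z),\qquad k(z)=C\big((1+|z|)^2/y\big)^l .
\end{equation}
As in \cite{FT17}, put
\[
q=q(r)=r\Big(1+\frac\kappa4\Big)-\frac{\kappa r^2}8,\qquad\zeta=\zeta(r)=r-\frac{\kappa r^2}8,\qquad r_c=\frac12+\frac4\kappa .
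\]

\begin{lemma}\label{lem:der}
For $8/\kappa\le r\le r_c$, $t\ge0$ and $z\in\H$,
\[
\E|\hf_t'(z)|^q\le(1+4t/y^2)^{-\zeta/2}\,(|z|/y)^r .
\]
In particular $\E|\hf'_t(z)|^2\le|z|/y$.
\end{lemma}

\begin{proof}
We use the martingale of \cite{RS05}, in the form of \cite{Law09}. The map $\hf_t$ has the law of the time-$t$ flow of $dZ=-2Z^{-1}dt+\sqrt\kappa\,dB$. With $Y=\Imag Z$,
\[
d\log Z'=\frac{2\,dt}{Z^2},\qquad d\log Y=\frac{2\,dt}{|Z|^2},\qquad d\log Z=-\frac{(2+\kappa/2)\,dt}{Z^2}+\frac{\sqrt\kappa\,dB}Z .
\]
By It\^o's formula $|Z'|^qY^\zeta(|Z|/Y)^r$ is a positive local martingale, hence a supermartingale. Now use $|Z|\ge Y$, $Y_t^2\le y^2+4t$ and $\zeta\le0$. The last assertion is the case $r=8/\kappa\le1$, for which $q=2$ and $\zeta=0$.
\end{proof}

Let $\tau_w$ be the first time at which $\Real g_t(w)=U_t$. The diffusion in the next proof is the one behind Schramm's left passage formula \cite{Sch01}.

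\begin{lemma}\label{lem:zero}
For $w\in\H$ we have $\tau_w<T_w$ a.s. Moreover, with $a=1/(4\kappa)$,
\[
\E(T_w-\tau_w)^a\lesssim(\Imag w)^{2a}.
\]
\end{lemma}

\begin{proof}
Write $g_t(w)-U_t=X+iY$ and change time by $d\sigma=\kappa\,dt/(X^2+Y^2)$. Then $Y=e^{-2\sigma/\kappa}\Imag w$, so $\sigma$ runs through $[0,\infty)$ while $t$ runs through $[0,T_w)$. The process $J=\sinh^{-1}(X/Y)$ solves
\[
dJ=-\Big(\frac12-\frac4\kappa\Big)\tanh J\,d\sigma+d\beta
\]
for a Brownian motion $\beta$. Since $\kappa\ge8$, the drift never points away from $0$, and $J$ hits $0$.

For $w=i$ the same observation gives $|J_\sigma|\le2\sup_{[0,\sigma]}|\beta|$. Hence
\[
T_i=\frac1\kappa\int_0^\infty e^{-4\sigma/\kappa}\cosh^2J_\sigma\,d\sigma\le\sum_{n\ge0}\exp\Big(-\frac{4n}\kappa+4\sup_{[0,n+1]}|\beta|\Big),
\]
and $\E T_i^a\lesssim\sum_ne^{-4an/\kappa+8a^2n}<\infty$. By the Markov property and scaling, $T_w-\tau_w$ is $Y_{\tau_w}^2\le(\Imag w)^2$ times an independent copy of $T_i$.
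\end{proof}

\section{Winding numbers of SLE}\label{sec:wind}

For a path $c$ avoiding $w$, let $n(c,w)$ be the increment of a continuous branch of $\frac1{2\pi}\arg(c-w)$. We also use this for paths which tend to infinity in a definite direction, and we abbreviate $n(c)=n(c,\cdot)$. If $c$ is a loop in $\overline\H$, then
\begin{equation}\label{eq:index}
n(\hf_t\circ c)=\one_{H_t}\cdot n(c)\circ\hf_t^{-1}\qquad\text{off }\partial H_t\cup\hf_t(c).
\end{equation}
Indeed, $(\hf_t(z)-w)/(z-\hf_t^{-1}(w))$ for $w\in H_t$, and $\hf_t(z)-w$ for $w\notin\overline{H_t}$, are continuous functions of $z$ without zeros on the simply connected set $\overline\H$.

For $\theta\in[0,\pi]$ consider the ray $c^\theta_t(v)=\hf_t(ve^{i\theta})$, $v\ge0$, from $\gamma_t$ to infinity. We write
\[
R_t=c_t^0,\qquad\Gamma_t=c_t^{\pi/2},\qquad L_t=c_t^\pi .
\]
Applying \eqref{eq:index} to the boundary of a large sector gives, for $\theta<\theta'$ and $w$ off $\partial H_t$ and the two rays,
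\begin{equation}\label{eq:sector}
n(c_t^\theta,w)-n(c_t^{\theta'},w)+\frac{\theta'-\theta}{2\pi}=\one\{w\in H_t,\ \theta<\arg\hf_t^{-1}(w)<\theta'\}.
\end{equation}
Let $e_t$ be the sign of $\Real g_t-U_t$ on $H_t$, and $e_t=0$ elsewhere. By \eqref{eq:sector}, almost everywhere,
\begin{equation}\label{eq:W}
W_t:=\tfrac12\big(n(L_t)+n(R_t)\big)=n(\Gamma_t)+\tfrac12e_t,\qquad n(R_t)-n(L_t)=\one_{H_t}-\tfrac12 .
\end{equation}

For $s<t$ the paths $R_s$ and $R_t$ have a common tail. Once it is deleted, $R_s$ followed by the reversal of $R_t$ is a compact path from $\gamma_s$ to $\gamma_t$. This is the \emph{right boundary} of $\gamma[s,t]$, and the left boundary is defined likewise. Thus
\[
N^R_{s,t}=n(R_s)-n(R_t)-n([\gamma_s,\gamma_t]),\qquad N_{s,t}=W_s-W_t-n([\gamma_s,\gamma_t]).
\]

These functions are conformally invariant in the following sense. Shift the chain by a stopping time $u$, suppose $u\le s<t$, and let $c$ be a path in $\overline\H$ from $\tilde\gamma_{s-u}$ to $\tilde\gamma_{t-u}$. Apply \eqref{eq:index} to the two loops formed by $c$ and the boundaries of $\tilde\gamma[s-u,t-u]$. Off $\partial H_u\cup\partial H_s\cup\partial H_t\cup\hf_u(c)$ we obtain
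\begin{equation}\label{eq:cov}
W_s-W_t-n(\hf_u\circ c)=\one_{H_u}\cdot\big(\tilde W_{s-u}-\tilde W_{t-u}-n(c)\big)\circ\hf_u^{-1}.
\end{equation}

\begin{lemma}\label{lem:supp}
Fix $s<t$. Almost surely, $N_{s,t}=0$ a.e.\ outside the convex hull of $\gamma[s,t]$.
\end{lemma}

\begin{proof}
Take $u=s$ and $c=\tilde\gamma|_{[0,t-s]}$ in \eqref{eq:cov}. The two loops avoid the unbounded connected set $\tilde H_{t-s}$, so they have index zero there. As $H_s\setminus H_t\subset\gamma[s,t]$, we get $W_s-W_t=n(\gamma|_{[s,t]})$ a.e.\ outside $\gamma[s,t]$. On that set $N_{s,t}$ is therefore the index of $\gamma|_{[s,t]}$ closed by its chord.
\end{proof}

\section{Moment estimates for area increments}\label{sec:mom}

For $I=[s,t]$ we use the subscripts $I$ and $s,t$ interchangeably. Define
\[
V_I=\int_\C|N_I|\,dw+|\gamma_I|^2,\qquad\Theta_I=\Area(H_s\setminus H_t)=\Area\{w\in\H:s<T_w\le t\}.
\]
The area $\Theta$ is additive. By scaling, $\E\Theta_I=|I|\,\E\Theta_{0,1}<\infty$. Also $\P(\Theta_{0,t}>0)$ is independent of $t$ and tends to $1$ as $t\to\infty$. Together with the Markov property this gives $\Theta_I>0$ a.s.

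By scaling it suffices to study $I=[s,s+1]$. Shift the chain by $s$, and let $\Delta$ now denote the oscillation of $U$ on $I$. By \eqref{eq:det}, $\Imag\tilde\Gamma_1(y)$ is less than $3$ for $y\le2$ and strictly increasing for $y\ge2$. It therefore equals $3$ at exactly one parameter $y_1\in(2,3]$. Let $\ell$ be the path which goes vertically from $0$ to $3i$, then horizontally to $\tilde\Gamma_1(y_1)$, and then backwards along $\tilde\Gamma_1$ to $\tilde\gamma_1$. The length $\Lambda$ of $\hf_s\circ\ell$ satisfies
\begin{equation}\label{eq:length}
\Lambda\le\int_0^3\big(|\hf_s'(iy)|+|\hf_{s+1}'(iy)|\big)dy+\int_{-\Delta}^\Delta|\hf_s'(x+3i)|\,dx,
\end{equation}
and is a.s.\ finite by Lemma~\ref{lem:der}. Finally, let
\[
S=\{z\in\H:\ y<3,\ \tilde\tau_z\le1<\tilde T_z\}.
\]
The drift of $\Real\tilde g_t(z)-\tilde U_t$ points away from $0$, so $S\subset\{|x|\le\Delta\}$. Note that $\Delta$, $\ell$ and $S$ are independent of $\hf_s$, and that $\Delta$ has Gaussian tails.

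\begin{lemma}\label{lem:path}
For $I=[s,s+1]$, almost surely,
\[
V_I\le\frac12\Theta_I+\int_S|\hf_s'|^2\,dz+3\Lambda^2 .
\]
\end{lemma}

\begin{proof}
Let $b=\tilde W_0-\tilde W_1-n(\ell)$. Above the line $y=3$ we have $b=0$ a.e., by Lemma~\ref{lem:supp} and because $\ell$ and $\tilde\gamma[0,1]$ lie in $\{y\le3\}$. Below this line, use \eqref{eq:W} to write
\[
b=\big[n(\tilde\Gamma_0)-n(\tilde\Gamma_1)-n(\ell)\big]+\tfrac12(\tilde e_0-\tilde e_1).
\]
After cancellation, the bracket involves only the horizontal segment and the parts of the two rays above it. They lie in the half-plane $\{y\ge3\}$, and both rays have direction $\pi/2$ at infinity. Hence the bracket vanishes. It follows that $|b|\le\frac12\one_{\H\setminus\tilde H_1}+\one_S$ a.e.\ in $\H$.

Let $c$ be the loop obtained by closing $\hf_s\circ\ell$ with its chord. By \eqref{eq:cov},
\[
N_I=\one_{H_s}\cdot b\circ\hf_s^{-1}+n(c).
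\]
The first term has $L^1$ norm at most $\frac12\Theta_I+\int_S|\hf_s'|^2$. The loop $c$ has length at most $2\Lambda$ and diameter at most $\Lambda$. Integrating the bound $|n(c,w)|\le\frac1{2\pi}\int_c|z-w|^{-1}|dz|$ over its convex hull gives $\int|n(c)|\le2\Lambda^2$. Lastly, $|\gamma_I|\le\Lambda$.
\end{proof}

The next estimate is the one we need for convergence. It includes $\kappa=8$.

\begin{lemma}\label{lem:UI}
There is a finite function $\psi$, with $\psi(M)\to0$ as $M\to\infty$, such that for all intervals $I$ and all $M\ge1$,
\[
\E(V_I-M\Theta_I)_+\le\psi(M)\,|I| .
\]
In particular $\E V_I\lesssim|I|$.
\end{lemma}

\begin{proof}
We take $I=[s,s+1]$ and seek bounds which are uniform in $s$. We first claim that
\begin{equation}\label{eq:S}
\int_\H\P(z\in S)\,\frac{|z|}y\,dz<\infty .
\end{equation}
Fix $\theta\in(0,\pi)$ and put $w=e^{i\theta}$. By scaling, $\P(\lambda w\in S)\le\P(\tau_w\le\lambda^{-2}<T_w)$. For $\lambda_0\ge1$, use $\lambda\le\lambda_0^4\lambda^{-3}$ on $(0,\lambda_0]$, and then Lemma~\ref{lem:zero}, to get
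\[
\int_0^{\lambda_0}\P(\lambda w\in S)\,\lambda\,d\lambda\le\E\min\big(\lambda_0^2,\ \lambda_0^4(T_w-\tau_w)\big)\lesssim\lambda_0^4(\sin\theta)^{2a}.
\]
Since $S\subset\{|z|\le3+\Delta\}$, the integral over $\lambda>\lambda_0$ is $\lesssim\lambda_0^{-4}$. With $\lambda_0=(\sin\theta)^{-a/4}$, the left side of \eqref{eq:S} is thus $\lesssim\int_0^\pi(\sin\theta)^{a-1}d\theta<\infty$.

Now fix $y_0\in(0,1)$ and split $\Lambda=\Lambda'+\Lambda''$, where
\[
\Lambda''=\int_0^{y_0}\big(|\hf_s'(iy)|+|\hf_{s+1}'(iy)|\big)dy .
\]
Lemma~\ref{lem:der} gives $\|\Lambda''\|_{L^2}\le2y_0$. By \eqref{eq:det}, the part of $\ell$ which contributes to $\Lambda'$ lies in $\{|x|\le\Delta,\ y_0\le y\le3\}$ and has length at most $C(y_0)+\Delta$. So \eqref{eq:koebe} gives
\[
6\Lambda'^2+\int_{S\cap\{y\ge y_0\}}|\hf_s'|^2\le\xi_1|\hf_s'(i)|^2,\qquad\Theta_I\ge\xi_2|\hf_s'(i)|^2,
\]
where $\xi_1$ is a polynomial in $\Delta$, and $\xi_2=\int_{\H\setminus\tilde H_1}k^{-2}>0$. The pair $(\xi_1,\xi_2)$ is independent of $\hf_s$, and its law does not depend on $s$. By Lemmas~\ref{lem:path} and~\ref{lem:der},
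\[
\E(V_I-M\Theta_I)_+\le\E\big(\xi_1-(M-\tfrac12)\xi_2\big)_++24y_0^2+\int_{y<y_0}\P(z\in S)\frac{|z|}y\,dz .
\]
Let $M\to\infty$ and then $y_0\to0$, using dominated convergence and \eqref{eq:S}.
\end{proof}

When $\kappa>8$ there are higher moments, in the whole range of $r$ used in \cite{FT17} for H\"older and variation regularity.

\begin{lemma}\label{lem:mom}
Let $\kappa>8$ and $r\in(8/\kappa,r_c)$. For $0\le s<t$,
\[
\E V_{s,t}^{q/2}\lesssim(t-s)^{(q+\zeta)/2}\,t^{-\zeta/2}.
\]
\end{lemma}

\begin{proof}
Here $q>2$ and $\zeta<0$. Since $r_c<1$,
\begin{equation}\label{eq:qz}
q+\zeta-2=\frac\kappa4(1-r)\Big(r-\frac8\kappa\Big)>0 .
\end{equation}
By scaling we may take $t=s+1$. For $y\le3$, Lemma~\ref{lem:der} bounds the $L^q$ norms of $\hf_s'(z)$ and $\hf_t'(z)$ by a multiple of $t^{-\zeta/(2q)}y^{(\zeta-r)/q}|z|^{r/q}$. As $\zeta/q>-1$, Minkowski's inequality in \eqref{eq:length}, with the independence of $\Delta$ and $\hf_s$, gives $\|\Lambda\|_{L^q}\lesssim t^{-\zeta/(2q)}$.

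The other two terms in Lemma~\ref{lem:path} add up to at most the integral of $|\hf_s'|^2$ over $\{|x|\le\Delta,\ y<3\}$. The $L^{q/2}$ norm of this integral is
\[
\lesssim t^{-\zeta/q}\int_\R\int_0^3\P(\Delta\ge|x|)^{2/q}\,|z|^{2r/q}\,y^{-2(r-\zeta)/q}\,dy\,dx .
\]
The double integral is finite when $2(r-\zeta)<q$, that is, when $r<\frac23+\frac8{3\kappa}$. This threshold exceeds $r_c$ by $\frac16-\frac4{3\kappa}>0$.
\end{proof}

\section{Besov regularity of the lift}\label{sec:besov}

Equip $\C\times\R$ with the Heisenberg product
\[
(z,a)(z',a')=\big(z+z',\ a+a'+\tfrac12\Imag(\bar zz')\big)
\]
and with the Carnot--Carath\'eodory metric $d$. This metric is left invariant and complete, and $d(0,(z,a))\asymp|z|+|a|^{1/2}$ \cite[Chapter 7]{FV10}.

By Lemma~\ref{lem:UI}, $A_{s,t}=\int N_{s,t}$ is well defined and $\cF_t$-measurable. For $s<u<t$, the function $N_{s,t}-N_{s,u}-N_{u,t}$ is the index of the triangle $\gamma_s\gamma_u\gamma_t$. Integration gives Chen's relation
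\begin{equation}\label{eq:chen}
A_{s,t}=A_{s,u}+A_{u,t}+\tfrac12\Imag(\overline{\gamma_{s,u}}\,\gamma_{u,t})\qquad\text{a.s.}
\end{equation}
Thus $\bg_t=(\gamma_t,A_{0,t})$ has increments $(\gamma_{s,t},A_{s,t})$, and $d(\bg_s,\bg_t)^2\lesssim V_{s,t}$.

\begin{thm}\label{thm:besov}
Let $\kappa>8$, $r\in(8/\kappa,r_c)$ and $1/q<\delta<(q+\zeta)/(2q)$. Then $\bg$ has a continuous modification, and on $[0,T]$,
\[
\E\|\bg\|^q_{W^{\delta,q}}<\infty .
\]
Consequently, each of $\|\bg\|_{p\text{-var}}$ and $\|\bg\|_{\alpha\text{-H\"ol}}$ has a finite moment of some order greater than $2$, whenever
\[
p>2,\qquad0<\alpha<\alpha_*=1-\frac\kappa{24+2\kappa-8\sqrt{\kappa+8}} .
\]
\end{thm}

\begin{proof}
Lemma~\ref{lem:mom} gives $\E\,d(\bg_s,\bg_t)^q\lesssim|t-s|^{(q+\zeta)/2}$ on $[0,T]$. By \eqref{eq:qz}, Kolmogorov's criterion yields a continuous modification. The Besov bound follows by Fubini's theorem, and Theorem~\ref{thm:embed} applies.

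As $r\downarrow8/\kappa$ we have $1/\delta<q\downarrow2$, which covers every $p>2$. The H\"older exponent $\delta-1/q$ can be taken arbitrarily close to $(q+\zeta-2)/(2q)$. As computed in \cite{FT17}, this equals $\alpha_*$ at $r=4(\sqrt{8+\kappa}-2)/\kappa$, which lies in $(8/\kappa,r_c)$.
\end{proof}

Neither threshold can be improved, even for $\gamma$ itself. For $p$ this is because $\gamma$ fills area, and for $\alpha$ see \cite{JVL11}.

\section{Variation regularity at $\kappa=8$}\label{sec:eight}

In this section $\kappa=8$, and constants may be random. We use two known facts about the whole-plane space-filling SLE$_8$ curve $\eta:\R\to\C$ from $\infty$ to $\infty$, parametrized by area, with $\eta(0)=0$.
\begin{itemize}
\item Given $\eta|_{(-\infty,0]}$, the rest of $\eta$ is a chordal SLE$_8$ in the remaining domain \cite{DMS21}. We may thus assume that $\eta|_{[0,\infty)}$ is a reparametrization of $\phi\circ\gamma$, where $\phi:\overline\H\to\C$ is continuous, and conformal on $\H$.
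\item Almost surely $\eta$ is locally H\"older continuous of every order less than $1/2$ \cite{GHM20}; see \cite[Theorem 1.2]{HY22} for the exact modulus.
\end{itemize}

For a path $c$, let $\cN_c(E,\rho)$ be the largest number of time intervals, with disjoint interiors, on each of which $c$ meets $E$ and has diameter at least $\rho$. Write $\D(z,\rho)$ for an open disc.

\begin{lemma}\label{lem:cross}
Almost surely, for all $\eps,K>0$ there is $C$ such that
\[
\cN_\gamma(\D(z,4\rho),\rho)\le C\rho^{-\eps}\qquad\text{for all }|z|\le K,\ 0<\rho\le K .
\]
\end{lemma}

\begin{proof}
A segment of $\eta$ counted by $\cN_\eta(E,\rho)$ has a subsegment of diameter at least $\rho/2$ which stays within $\rho/2$ of $E$. By H\"older continuity and transience, this subsegment has area at least $c\rho^{2+\eps}$, uniformly for $E$ in a bounded region and $\rho$ bounded. Comparing areas,
\begin{equation}\label{eq:eta}
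\cN_\eta(E,\rho)\le C(1+\diam E/\rho)^2\rho^{-\eps}.
\end{equation}
We pull this back by $\phi$. On bounded parts of $\overline\H$, the estimates of Koebe and Beurling \cite[Chapter 3]{Law05} give
\begin{equation}\label{eq:beur}
|\phi'(w)|\ge c\Imag w,\qquad\diam\phi(E)\ge c(\diam E)^2\quad\text{for paths }E .
\end{equation}

We may assume $\rho\le1$. The function $|\phi'|^2$ is integrable on bounded subsets of $\H$. By Cauchy--Schwarz, each interval $[j\rho/20,(j+1)\rho/20]$ in a bounded range contains a point $x_j$ with
\[
\int_0^{\rho^5}|\phi'(x_j+iy)|\,dy\le C\rho^2 .
\]
The vertical lines $x=x_j$ and the horizontal lines $y=m\rho/10$, $m\ge1$, cut $\overline\H$ into cells of diameter less than $\rho/2$. So every segment counted by $\cN_\gamma(\D(z,4\rho),\rho)$ meets this grid inside $\D(z,5\rho)$. That part of the grid is covered by
\begin{itemize}
\item[(a)] a bounded number of sets $[x_j,x_j+i\rho^5]$, and
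\item[(b)] $O(\log(2/\rho))$ discs $\D(w,\rho')$ with $\Imag w\ge\rho^5$ and $\rho'=\min(\rho,\Imag w)/10$.
\end{itemize}

A set of type (a) has an image of diameter at most $C\rho^2$. By \eqref{eq:beur}, each of our segments has an image of diameter at least $c\rho^2$. By \eqref{eq:eta}, at most $C\rho^{-2\eps}$ segments meet such a set.

A segment which meets a disc of type (b) also meets $\partial\D(w,2\rho')$. By Koebe's theorem its image has diameter at least $c\rho'|\phi'(w)|$, while the image of the disc has diameter at most $C\rho'|\phi'(w)|$. Since $\rho'|\phi'(w)|\ge c\rho^{10}$, at most $C\rho^{-10\eps}$ segments meet the disc. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:twist}
Fix $\eps,T>0$. There is an a.s.\ finite $C$ such that, for each fixed $t\le T$, a.s.
\[
|W_t(w)|\le C(1+|w-\gamma_t|^{-\eps})\qquad\text{for a.e.\ }w .
\]
\end{lemma}

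\begin{proof}
Let $D=\D(z,\rho)$ and $2D=\D(z,2\rho)$, with $\gamma_t\notin2D$. We claim that for $w,w'\in D\setminus\partial H_t$,
\begin{equation}\label{eq:osc}
|W_t(w)-W_t(w')|\le6+\cN_\gamma(2D,\rho/2).
\end{equation}
Choose $v_0$ so that all rays $c_t^\theta$ stay outside $2D$ on $[v_0,\infty)$. Then choose $\theta>0$ so small that the simple path $c=c_t^\theta$ avoids $w,w'$ and is within $\rho/4$ of $R_t$ on $[0,v_0]$. By \eqref{eq:sector}, $|n(c)-W_t|\le2$ at $w$ and $w'$.

Consider the lifts of $c-\gamma_t$ under the exponential map. They are disjoint simple curves from $\Real=-\infty$ to $\Real=+\infty$, which cut the plane into a sequence of strips, each the translate of the previous one by $2\pi i$. Up to an additive constant, $\log|\cdot-\gamma_t|-2\pi i\,n(c)$ is a continuous branch of $\log(\cdot-\gamma_t)$ on $\C\setminus c$, and so takes values in one strip.

Let $\mathrm{Log}$ be a branch of $\log(\cdot-\gamma_t)$ on $2D$. Its imaginary part varies by at most $\pi$. Hence $\mathrm{Log}\,w$ and $\mathrm{Log}\,w'$ are separated by $m\ge|n(c,w)-n(c,w')|-1$ lifts, and the connected set $\mathrm{Log}\,D$ meets all of them. Thus $c$ visits $D$ at $m$ times at which $\mathrm{Log}\,c$ lies on different lifts. Between two such times $c$ must leave $2D$. This gives at least $m-1$ disjoint segments of $c$ from $D$ to $\partial(2D)$.

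The corresponding segments of $R_t$ start in $2D$ and have endpoints at distance at least $\rho/2$. For the chain shifted by $t$ we have $R_t(v)=\gamma(t+\tilde T_v)$, with $\tilde T_v$ increasing in $v$. Therefore $m-1\le\cN_\gamma(2D,\rho/2)$, which proves \eqref{eq:osc}.

By Lemma~\ref{lem:supp}, $W_t=W_0-n([0,\gamma_t])$ a.e.\ outside a disc containing $\gamma[0,T]$, so $|W_t|\le1$ there. Join $w$ to this region by the overlapping discs with centers $w_j=\gamma_t+(3/2)^j(w-\gamma_t)$ and radii $|w_j-\gamma_t|/2$. Now sum \eqref{eq:osc} along the chain, using Lemma~\ref{lem:cross}.
\end{proof}

\begin{thm}\label{thm:eight}
For $\kappa=8$, the process $\bg$ has a continuous modification, which a.s.\ has finite $p$-variation on $[0,T]$ for every $p>2$.
\end{thm}

\begin{proof}
Let $\eps\in(0,1)$. We have $|N_{s,t}|\le|W_s|+|W_t|+\frac12$. By Lemmas~\ref{lem:supp} and~\ref{lem:twist},
\begin{equation}\label{eq:diam}
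|A_{s,t}|\le C(\diam\gamma[s,t])^{2-\eps},
\end{equation}
a.s.\ for all $s<t$ in any given countable subset of $[0,T]$. By \eqref{eq:chen}, $\bg$ is then uniformly continuous on the rationals. Its continuous extension satisfies \eqref{eq:diam} for all times. It is a modification, since any fixed time may be added to the countable set.

Cover $\gamma[0,T]$ by $C\rho^{-2}$ discs of radius $\rho$. By Lemma~\ref{lem:cross}, any partition has at most $C\rho^{-2-\eps}$ intervals on which $\gamma$ has diameter at least $\rho$. Sorting the intervals by diameter, we find
\[
\|\bg\|_{p\text{-var}}^p\le C\sum_{j\ge0}2^{j(2+\eps)}\,2^{-jp(1-\eps/2)},
\]
which is finite for small $\eps$.
\end{proof}

\section{Convergence of polygonal approximations}\label{sec:conv}

We return to general $\kappa\ge8$, and fix a sequence of partitions $\cP$ with mesh tending to zero. All sums are over intervals $I\in\cP$. By \eqref{eq:chen}, for partition points $s<t$,
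\begin{equation}\label{eq:error}
A_{s,t}-A^\cP_{s,t}=\sum_{I\subset[s,t]}A_I .
\end{equation}

\begin{lemma}\label{lem:reflect}
For fixed $0\le u<v\le T$,
\[
\E\Big[\sum_{I\subset[u,v]}A_I\,\Big|\,\cF_u\Big]\longrightarrow0\quad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
Consider the finite measure $d\mu=\one\{u<T_w\le v\}\,dw\,d\P$ on pairs $(w,U)$. If $T_w\in(s,t]$ for some $I=[s,t]\in\cP$ contained in $[u,v]$, put
\[
G(w)=A_I/\Theta_I,\qquad\bar G(w)=V_I/\Theta_I .
\]
Otherwise put $G(w)=\bar G(w)=0$. Then $\sum_{I\subset[u,v]}A_I=\int G\,dw$ and $|G|\le\bar G$. Lemma~\ref{lem:UI} gives
\[
\int(\bar G-M)_+\,d\mu\le\psi(M)\,T,
\]
so $G$ and $\bar G$ are uniformly integrable under $\mu$ as $\cP$ varies.

Fix $w$. On $\{T_w>u\}$, let $\tau$ be the first time $t\ge u$ with $\Real g_t(w)=U_t$. By Lemma~\ref{lem:zero} and the Markov property, $\tau<T_w$ a.s.\ on this event. On its complement set $\tau=\infty$. Let $U^*$ equal $U$ up to time $\tau$ and $2U_\tau-U$ afterwards, and mark its objects with a star. Then $U^*$ has the law of $U$ and agrees with it on $[0,u]$. After time $\tau$,
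\[
g^*_t(w)-U^*_t=-\overline{g_t(w)-U_t},
\]
so $T^*_w=T_w$. Hence $(w,U)\mapsto(w,U^*)$ preserves $\mu$. Testing against bounded $\cF_u$-measurable variables, we obtain
\[
\E\,\Big|\E\Big[\int G\,dw\,\Big|\,\cF_u\Big]\Big|\le\frac12\int|G+G^*|\,d\mu .
\]
By uniform integrability it suffices to show that $G+G^*\to0$ in $\mu$-measure.

Define the anticonformal involution
\[
\iota(z)=\hf_\tau\big(-\overline{\hf_\tau^{-1}(z)}\big)
\]
of $H_\tau$. It does not depend on $\cP$. It fixes $w$, and hence $|\bar\partial\iota(w)|=1$. Let $I=[s,t]$ be the interval with $T_w\in(s,t]$, and let $\rho=\diam\gamma(I)$. As $|\cP|\to0$ we have $\rho\to0$, and eventually $s>\tau$. Since $\gamma(T_w)=w$, eventually both $\gamma(I)$ and $\gamma^*(I)=\iota(\gamma(I))$ lie in a disc of radius $O(\rho)$ around $w$, contained in $H_\tau$. Here and below, implied constants depend on $(w,U)$ but not on $\cP$. By Lemma~\ref{lem:supp}, $N_I$ and $N_I^*$ vanish a.e.\ outside this disc.

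The two chains shifted by $\tau$ are mirror images. Mirroring exchanges left and right boundaries and changes the sign of winding numbers. Let $c$ be the chord $[\gamma_s,\gamma_t]$. Apply \eqref{eq:cov} at time $\tau$ to both chains, with the path $\hf_\tau^{-1}\circ c$ and its mirror image. This gives, a.e.\ on $H_\tau$,
\[
N^*_I=-N_I\circ\iota+n(\iota\circ c)-n([\gamma^*_s,\gamma^*_t]).
\]
The last two terms integrate to the signed area between the smooth arc $\iota\circ c$ and its chord, which is $O(|\gamma_I|^3)$. The Jacobian of $\iota$ has modulus $1+O(\rho)$ on the disc. Therefore
\[
|A_I+A^*_I|=O(\rho)\,V_I,\qquad\Theta^*_I=(1+O(\rho))\,\Theta_I .
\]
It follows that $|G+G^*|\le O(\rho)\,\bar G$ for all fine enough $\cP$, $\mu$-a.e. As $\bar G$ is bounded in $L^1(\mu)$, this proves convergence in measure.
\end{proof}

\begin{lemma}\label{lem:cancel}
As $|\cP|\to0$,
\[
\E\sup_{t\le T}\Big|\sum_{I\subset[0,t]}A_I\Big|\longrightarrow0 .
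\]
\end{lemma}

\begin{proof}
Fix $m$ and put $u_j=jT/m$. Let $\Sigma_j$ and $\bar\Sigma_j$ be the sums of $A_I$ and of $V_I$ over $I\subset[u_j,u_{j+1}]$. At most $m$ intervals belong to no block, and by Lemma~\ref{lem:UI} they contribute $O(m|\cP|)$ in $L^1$. Apart from them, the supremum is at most
\[
\max_n\Big|\sum_{j<n}\Sigma_j\Big|+\max_j\bar\Sigma_j .
\]
Apply Davis' inequality to the martingale with increments $\Sigma_j-\E[\Sigma_j|\cF_{u_j}]$. The conditional expectations tend to $0$ in $L^1$ by Lemma~\ref{lem:reflect}, so
\[
\limsup_{|\cP|\to0}\E\sup_{t\le T}\Big|\sum_{I\subset[0,t]}A_I\Big|\lesssim\sup_\cP\E\Big(\sum_j\bar\Sigma_j^2\Big)^{1/2}\le M\,\E\Big(\sum_j\Theta_{u_j,u_{j+1}}^2\Big)^{1/2}+\psi(M)\,T .
\]
The last step is Lemma~\ref{lem:UI}, and the implied constant is universal. The square root on the right is at most $\Theta_{0,T}$, and it tends to $0$ as $m\to\infty$ because $\gamma$ is continuous. Let $m\to\infty$, and then $M\to\infty$.
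\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrability is contained in Lemma~\ref{lem:UI}. Fix $2<p'<p$. By Theorems~\ref{thm:besov} and~\ref{thm:eight}, we may take $\bg$ continuous with finite $p'$-variation.

Let $\bg^\cP=(\gamma^\cP,A^\cP)$. Split any increment of $\bg^\cP$ at the first and last partition points it contains. The two outer pieces are linear and have no area, and the middle piece is described by \eqref{eq:error}. Since $p'\ge2$, summation gives
\[
\|\bg^\cP\|_{p'\text{-var}}\lesssim\|\bg\|_{p'\text{-var}}+\Big(\sum_I|A_I|\Big)^{1/2}.
\]
The right side is bounded in probability, by Lemma~\ref{lem:UI}.

Next, \eqref{eq:error}, Lemma~\ref{lem:cancel} and the continuity of $\bg$ show that $\sup_{s,t}|A^\cP_{s,t}-A_{s,t}|\to0$ in probability. Hence
\[
\|A^\cP-A\|_{p/2\text{-var}}^{p/2}\le\sup_{s,t}|A^\cP_{s,t}-A_{s,t}|^{(p-p')/2}\;\|A^\cP-A\|_{p'/2\text{-var}}^{p'/2}\longrightarrow0
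\]
in probability. The same interpolation applies to $\gamma^\cP-\gamma$. Convergence holds a.s.\ along a subsequence, so $\bg$ is a geometric rough path.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wz}]
For $p<3$ and $C_b^3$ vector fields, the solution depends continuously on the driving geometric $p$-rough path \cite{Lyo98}, \cite[Chapter 10]{FV10}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:green}]
Call the right side $\Xi_{s,t}$. It is additive, by Green's theorem for triangles. Write $d\omega=\varphi\,dx\wedge dy$. For $I=[u,v]\subset[s,t]$, Taylor's formula and Lemma~\ref{lem:supp} give
\[
\Xi_I=\omega(\gamma_u)\gamma_I+\tfrac12D\omega(\gamma_u)(\gamma_I,\gamma_I)+\varphi(\gamma_u)A_I+O\big(V_I\diam\gamma(I)\big).
\]
Sum over a partition of $[s,t]$. The first three terms form the compensated Riemann sum which defines the rough integral. The sum of the errors tends to $0$ in probability with the mesh, since $\E\sum_IV_I$ is bounded.
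\end{proof}

\section{Further discussion}

{\bf One-sided lifts.} By \eqref{eq:W},
\[
\int N^R_{s,t}=A_{s,t}+\tfrac12\Theta_{s,t},\qquad\int N^L_{s,t}=A_{s,t}-\tfrac12\Theta_{s,t}.
\]
Since $\Theta$ is additive, continuous and increasing, $(\gamma,A+\lambda\Theta)$ is a rough path of finite $p$-variation for every $\lambda\in\R$ and $p>2$. All these lifts are adapted, scale like $\gamma$, and are defined without reference to the parametrization. Theorem~\ref{thm:main} says that polygons select $\lambda=0$.

\medskip\noindent
{\bf Integrals over the whole curve.} Let $\omega$ have compact support. By \eqref{eq:W} and Green's theorem for rectifiable loops, Corollary~\ref{cor:green} can be rewritten as
\[
\int_s^t\omega(d\bg)=\int_{\Gamma_s}\omega-\int_{\Gamma_t}\omega+\frac12\int(e_s-e_t)\,d\omega .
\]
By transience, $\overline{H_t}$ misses the support of $\omega$ for large $t$. Hence
\[
\int_0^\infty\omega(d\bg)=\frac12\Big(\int_{L_0}\omega+\int_{R_0}\omega\Big)\qquad\text{a.s.}
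\]
The integral along the entire trace is thus deterministic: it is the mean of the integrals along the two real half-axes.

\medskip\noindent
{\bf Other partitions.} Lemma~\ref{lem:reflect} uses that reflection leaves the capacity clock unchanged. The proof gives no rate, and it does not cover partitions which depend on the curve, such as those into pieces of equal area. We also do not treat the space-filling variants of SLE$_\kappa$ for $4<\kappa<8$.

\end{document}
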